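# Matching and full-colour event-shape NNDL accuracy for any number of jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** NLO matching is known to raise next-to-leading logarithmic (NLL) parton showers to next-to-next-to-double-logarithmic (NNDL) accuracy for global event shapes when the Born process has two coloured legs. We consider the decay of a colour singlet to any number of massless partons. From four partons on, matching is no longer enough: exponentiating the exact tree-level radiation pattern misses an $\alpha_s^2L^2$ term proportional to the variance of the soft anomalous dimension. We restore it, together with all higher NLL terms, through a bounded, positive acceptance factor that requires colour algebra only for the Born partons. The resulting dipole shower introduces no event weights and is unchanged at leading colour. With multiplicative, MC@NLO or suitably aligned POWHEG matching, it is NLO, NLL and NNDL accurate at full colour for global event shapes. The study is analytic.

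## 1 Introduction

NLO matching [1–3] and logarithmically accurate showers [4–7] are both needed for precise event simulation. Hamilton, Karlberg, Salam, Scyboz and Verheyen [8] showed that, for $\gamma^*\to q\bar q$ and $H\to gg$, combining the two can improve the shower's logarithmic accuracy. Our purpose is to obtain this improvement for any number of jets, with the exact dependence on the number of colours $N$.

Consider an observable $V$ that vanishes on $n$-parton Born events $\Phi_B$, and a cut $H$ that selects $n$ well-separated jets. The cross section for $V<e^L$, with $L$ large and negative, is

$$
\Sigma(L)=\int d\Phi_B\,B_0(\Phi_B)\,H(\Phi_B)\,f(\Phi_B,L),
\tag{1.1}
$$

with a sum over flavour channels understood. NLL accuracy means control of the terms $\alpha_s^mL^{m+1}$ and $\alpha_s^mL^m$ in $\ln f$. NNDL accuracy means control of the terms $\alpha_s^mL^k$ with $k\ge 2m-2$ in $f$. A shower prediction $f_{\rm ps}$ is therefore NNDL accurate if

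$$
\delta\equiv\lim_{\alpha_s\to0}\frac{f_{\rm ps}-f}{\alpha_s f_{\rm DL}}=0
\qquad\text{at fixed }\xi=\alpha_sL^2,
\tag{1.2}
$$

where $f_{\rm DL}$ is the double-logarithmic result.

For two coloured legs, much has been achieved since Ref. [8]. NNDL accuracy has been extended to hadron collisions and deep-inelastic scattering [9]. Final-state showers have reached NNLL accuracy for event shapes, with tests at leading colour [10, 11], and double-real corrections have been matched [12]. For more legs there are matching and subtraction schemes designed to preserve NLL accuracy [13, 14]. However, a recent review describes even leading-colour NLL accuracy beyond two legs as expected rather than proven [15], and we know of no demonstration of NNDL accuracy there.

The main obstacle is colour. With four or more legs the soft anomalous dimension is a matrix, and the POWHEG Sudakov factor is known to lose NLL accuracy, with a remedy at large $N$ [3]. Colour schemes based on coherence [5, 16] and colour matrix-element corrections [17] do not exponentiate this matrix. Amplitude-level evolution does, using weighted events [18], and MiNNLO includes it for a single resolution variable [19].

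Closest in spirit are the recent formulations of soft-gluon evolution in terms of quantum trajectories [20], which follow the colour state of the whole growing event. We use one standard ingredient of that method [21], the normalised state conditioned on the absence of emissions. What we add is threefold:

- For global observables, only the colour state of the Born partons has to be evolved.
- This evolution can be imposed on a complete dipole shower, with collinear branching and recoil, through a positive acceptance factor that leaves the leading-colour limit intact.
- The resulting shower can be matched, and is then NLL and NNDL accurate at full colour for every $n$.

The colour identities below are exact. The statements on logarithmic accuracy are derived with the perturbative power counting used in analytic resummation [22]. We report no numerical tests.

Section 2 collects the resummation formula and our requirements on the shower. Section 3 derives the prediction of a matched shower with a general colour prescription, and evaluates the discrepancy left by tree-level prescriptions. Section 4 constructs a prescription that removes it. Section 5 treats the handover from a hardest-emission generator (HEG), and we conclude in section 6. Two appendices contain technical details.

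## 2 Brief overview of the ingredients

We work in the rest frame of the decaying system, of mass $Q$. The Born partons have energies $E_\ell$, colour charges $\mathbf T_\ell$ and Casimirs $C_\ell$, with $C_T=\sum_\ell C_\ell$. We write $y_{ij}=\sin^2(\theta_{ij}/2)$. The cuts keep $E_\ell/Q$ away from zero and ensure $y_{ij}\ge y_{\min}>0$. Power corrections in $e^L$ are dropped throughout.

### 2.1 Multi-jet resummation

We take $V$ to be continuously global and recursively infrared and collinear (rIRC) safe [22]. After raising it to a suitable power, its value for one soft emission collinear to leg $\ell$ is

$$
V(k)=d_\ell\,g_\ell(\phi)\,\frac{k_t}{Q}\,e^{-\beta_\ell\eta},\qquad \beta_\ell>-1 .
\tag{2.1}
$$

The known resummation [22–24] is

$$
f=\Big[1+\frac{\alpha_s}{2\pi}C_1(\Phi_B)+\dots\Big]f_{\rm coll}(L)\,S(t_L),
\qquad
f_{\rm coll}=\mathcal F\,e^{-\sum_\ell\mathcal R_\ell}.
\tag{2.2}
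$$

Here and below, the dots stand for terms $\alpha_s^mL^k$ with $m\ge2$ and $k\le m-1$. These are beyond both NLL and NNDL accuracy. The radiator of leg $\ell$ is

$$
\mathcal R_\ell=C_\ell\int\frac{dk_t}{k_t}\frac{2\alpha_s(k_t)}{\pi}
\int_0^{\ln(2E_\ell/k_t)+B_\ell}\!d\eta\int\frac{d\phi}{2\pi}\,\Theta\big(V(k)>e^L\big),
\tag{2.3}
$$

with the two-loop CMW coupling [25], $B_q=-3/4$ and $B_g=-(11C_A-4T_Rn_f)/(12C_A)$. The function $\mathcal F$ accounts for multiple independent soft-collinear emissions. We stay in the range of $\alpha_sL$ where $f_{\rm coll}$ is finite.

The soft function is

$$
S(t)={\rm Tr}\big[e^{-t\Gamma/2}\rho_B\,e^{-t\Gamma/2}\big],
\qquad
\Gamma=-\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\,\ln y_{ij},
\tag{2.4}
$$

where $\rho_B$ is the helicity-summed Born colour density matrix, normalised to unit trace. It is evaluated at $t_L=t(Qe^L)$, with

$$
t(\mu)=\int_\mu^Q\frac{dk}{k}\frac{2\alpha_s(k)}{\pi},
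\tag{2.5}
$$

and $t=0$ for $\mu>Q$. Relative to Refs. [22, 24], a term $\sum_\ell C_\ell\ln(2E_\ell/Q)$ has been moved from $\Gamma$ into the radiators. The Coulomb phase is a multiple of the identity for outgoing partons and has been dropped.

### 2.2 Soft radiation in colour space

Let a soft gluon have energy $E$ and direction $\hat k$, at angle $\theta_i$ from parton $i$, and set $y_i=\sin^2(\theta_i/2)$. Its tree-level emission probability is

$$
\frac{2\alpha_s}{\pi}\frac{dE}{E}\frac{d\Omega}{4\pi}\,{\rm Tr}[\rho_B\mathbf W(\hat k)],
\qquad
\mathbf W=-\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\,w_{ij},
\qquad
w_{ij}=\frac{y_{ij}}{2y_iy_j}.
\tag{2.6}
$$

Appendix A shows that $\mathbf W$ is positive definite, that $\mathbf W=2C_\ell/\theta_\ell^2+\mathcal O(1/\theta_\ell)$ near leg $\ell$, and that

$$
\int\frac{d\Omega}{4\pi}\Big[\mathbf W-\sum_\ell C_\ell u_\ell\Big]=\Gamma,
\qquad
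u_\ell=\frac{2\,\Theta(\theta_\ell<\pi/2)}{\sin^2\theta_\ell}.
\tag{2.7}
$$

Note that $u_\ell\,d\Omega/4\pi=d\eta\,d\phi/2\pi$ for $\eta>0$. The subtracted term is thus the soft density contained in Eq. (2.3).

### 2.3 Requirements on the shower

We start from a unitary leading-colour dipole shower. It selects a Born colour flow $\sigma$ with probability $p_\sigma$, proportional to the leading-colour squared amplitude of that flow. We require three properties.

1. **Soft limit.** Dipole $ij$ radiates with density $(2\alpha_s/\pi)(N/2)\,w_{ij}\,d\ln v\,d\Omega/4\pi$, where the CMW coupling is evaluated at the dipole transverse momentum. The ordering variable $v$ is proportional to $E$ at fixed direction, and tends to $k_te^{-\beta_{\rm ps}\eta}$ at small angles.
2. **Collinear limit.** Branchings follow the leading-colour splitting functions. This includes the azimuthal correlations induced by the polarisation of Born gluons [6].
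3. **Recoil.** A branching changes the Lund coordinates of earlier emissions only by amounts that vanish exponentially with their distance from it in the Lund diagram.

These are the design criteria of the PanScales showers [4, 6, 7]. Appendix B shows, for PanGlobal, that they do not depend on the number of Born legs.

## 3 Matching and event-shape NNDL accuracy with many legs

### 3.1 The shower distribution for a general soft pattern

Let $\mu_\sigma$ be the branching density of the Born event in flow $\sigma$. Suppose that a colour prescription gives it the full-colour collinear limits, and the soft limit

$$
d\mu_\sigma=\frac{2\alpha_s}{\pi}\frac{dv}{v}\frac{d\Omega}{4\pi}\,X_\sigma\big(\hat k,t(v)\big).
\tag{3.1}
$$

We impose two conditions on the prescription.

- **(a)** $X_\sigma$ is positive and analytic in $t$. Near each leg, $X_\sigma=2C_\ell/\theta_\ell^2+\mathcal O(1/\theta_\ell)$ and $\partial_tX_\sigma=\mathcal O(1/\theta_\ell)$.
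- **(b)** Apart from radiation collinear to itself, an emission changes the density at rapidity distance $\Delta\eta$ by a relative amount that vanishes exponentially with $|\Delta\eta|$. For emissions from different legs, $\Delta\eta$ is the sum of the two rapidities.

We evaluate the shower's distribution in three steps, following the method of Ref. [22].

The first step is to neglect correlations. Take an emission $k_1$ and a later one $k_2$. If $k_1$ lies far above the boundary $V=e^L$, the event is rejected whatever follows. If both lie far below, rIRC safety makes them irrelevant. It also makes irrelevant any splitting of $k_1$ that is very soft or very collinear.

In the remaining configurations, $x_1=L-\ln V(k_1)$ and $x_2=\ln V(k_2)-L$ are both bounded below, up to integrable tails. On leg $\ell$ we have $\ln V=\ln(v/Q)+(\beta_{\rm ps}-\beta_\ell)\eta+\mathcal O(1)$, so the ordering $v_2<v_1$ implies

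$$
x_1+x_2\le{\rm const}\times(1+|\Delta\eta|).
\tag{3.2}
$$

By condition (b) and the recoil requirement, the correlation falls exponentially with $|\Delta\eta|$. The integrals over $x_1$, $x_2$ and $\Delta\eta$ therefore converge. Only the position along the boundary gives a logarithm, and the pair contributes at order $\alpha_s^2L$. Larger correlated clusters bring further powers of $\alpha_s$ and no further logarithm. Well-separated clusters are independent, so these corrections exponentiate. Up to the terms omitted in Eq. (2.2), emissions thus form a Poisson process with density $\mu_\sigma$.

The second step is to factor out the probability $\exp(-\mu_\sigma[V(k)>e^L])$ that no single emission violates the constraint. The remaining factor involves emissions in a strip of finite width along the boundary. The large-angle and hard-collinear ends of the strip have weight $\mathcal O(\alpha_s)$. Elsewhere the density is the soft-collinear one of QCD, by condition (a). This factor is therefore $\mathcal F$, up to an $\mathcal O(\alpha_s)$ constant and omitted terms.

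The third step is to evaluate $\mu_\sigma[V(k)>e^L]$. Write $X_\sigma=\sum_\ell C_\ell u_\ell+\Delta X_\sigma$. The first term and the hard-collinear parts of the splitting functions give $\sum_\ell\mathcal R_\ell$. The remainder $\Delta X_\sigma$ is $\mathcal O(1/\theta_\ell)$, so it is integrable over angles even when multiplied by logarithms of the angles.

At fixed direction, the boundary lies at $\ln(v/Q)=L$ plus such a logarithm. Dropping that shift in the $\Delta X_\sigma$ term costs $\mathcal O(\alpha_s)$. Replacing the scale of the coupling by $v$ costs $\mathcal O(\alpha_s^2L)$. We obtain

$$
f_\sigma=[1+\alpha_sc_\sigma+\dots]\,f_{\rm coll}(L)\,\exp\Big[-\int_0^{t_L}dt\,\gamma_\sigma(t)\Big],
\qquad
\gamma_\sigma=\int\frac{d\Omega}{4\pi}\Big[X_\sigma-\sum_\ell C_\ell u_\ell\Big],
\tag{3.3}
$$

where $c_\sigma$ does not depend on $L$.

### 3.2 The effect of matching

Label first branchings by a history $h$, consisting of the Born channel, the flow and the dipole. Let $R_{{\rm ps},h}$ be $B_0p_\sigma$ times the corresponding branching density, at fixed coupling and $t=0$. The sum of these terms has the same singularities as the real matrix element $R$ provided that

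$$
\sum_\sigma p_\sigma X_\sigma(\hat k,0)={\rm Tr}[\rho_B\mathbf W(\hat k)].
\tag{3.4}
$$

We assume Eq. (3.4) in this section. As usual, an infrared-safe generation cut looser than $H$ is understood.

**Multiplicative matching.** Split $R$ into non-negative pieces $R_h$, each singular only in the limits of its own history [9]. Near each singular limit, share $R$ in proportion to the $R_{{\rm ps},h}$ that are singular there. Then $M_h=R_h/R_{{\rm ps},h}$ tends to one as a power of $v$.

Generate Born events with weight $\bar B=B_0+B_{\rm virt}+\sum_h\int R_h$, and multiply the shower's first-branching density by $M_h$. That density keeps its $t$ dependence. Any hard region not covered by the shower can be added as a separate positive sample. At first order the real emission is $R$, and unitarity gives NLO accuracy.

Relative to the unmatched shower, an event with first branching $\Phi_1$ at scale $v_1$ has its probability multiplied by

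$$
\frac{\bar B}{B_0}\,M(\Phi_1)\exp\Big[-\int_{v>v_1}(M-1)\,d\mu_\sigma\Big].
\tag{3.5}
$$

When $V<e^L$, the ratio $v_1/Q$ is power suppressed. We may then set $M(\Phi_1)=1$ and extend the convergent integral to $v=0$. The factor is $1+\mathcal O(\alpha_s)$ and independent of $L$.

**MC@NLO matching.** The standard events are those of the unmatched shower, with a normalisation $1+\mathcal O(\alpha_s)$. The hard events have weight $R-\sum_hR_{{\rm ps},h}$. By Eq. (3.4) this is integrable at full colour, and its contribution to $V<e^L$ is power suppressed.

**POWHEG matching.** We call a HEG aligned if its flow assignment, ordering variable, kinematic map and $t$-dependent densities agree with the shower's in every soft or collinear limit, up to power corrections. This is the principle of Refs. [8, 12]. The argument given for multiplicative matching then applies unchanged.

In all three cases, matching only shifts the constants $c_\sigma$. Since the exponential in Eq. (3.3) is $1+\mathcal O(\alpha_sL)$, each constant can be replaced by its average over flows, with an error $\mathcal O(\alpha_s^2L)$. Eqs. (2.7) and (3.4) give $\sum_\sigma p_\sigma\gamma_\sigma(0)={\rm Tr}[\rho_B\Gamma]$, so the first-order logarithms are correct. NLO accuracy for arbitrary $H$ then forces the averaged constant to be $C_1(\Phi_B)/2\pi$. Hence

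$$
\frac{f_{\rm ps}}{f}=[1+\dots]\,\frac{S_{\rm ps}(t_L)}{S(t_L)},
\qquad
S_{\rm ps}(t)=\sum_\sigma p_\sigma\exp\Big[-\int_0^tdt'\,\gamma_\sigma(t')\Big].
\tag{3.6}
$$

### 3.3 Evaluation of the discrepancy for tree-level patterns

Suppose that the $X_\sigma$ are independent of $t$, as they are when taken from tree-level matrix elements. Then $\ln S_{\rm ps}$ and $\ln S$ generate the cumulants of $\gamma_\sigma$ and of $\Gamma$ respectively. The means agree, but the variances need not. Using $t_L^2\to4\alpha_s\xi/\pi^2$ in Eq. (1.2), we find

$$
\delta=-\frac{2\xi}{\pi^2}\Big[{\rm Var}_{\rho_B}(\Gamma)-{\rm Var}_p(\gamma)\Big].
\tag{3.7}
$$

For $n\le3$, $\Gamma$ is a number and the pattern is the same for every flow, so $\delta=0$. For $n\ge4$, a scheme that exponentiates the flow-summed ratio $R/B_0$ has ${\rm Var}_p(\gamma)=0$. Its discrepancy has a fixed sign and cannot cancel in the Born integral.

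As an example, take $e^+e^-\to q_1\bar q_2q_3'\bar q_4'$ with distinct flavours. There is one leading-colour flow. The colour space is spanned by the states $|1\rangle$ and $|8\rangle$ in which the pair $(12)$ is a singlet or an octet, and the Born state is $|8\rangle$.

Colour conservation gives $\mathbf T_1\!\cdot\!\mathbf T_4=\mathbf T_2\!\cdot\!\mathbf T_3$ and $\mathbf T_1\!\cdot\!\mathbf T_3=\mathbf T_2\!\cdot\!\mathbf T_4$, and makes the sum of these two operators diagonal. The off-diagonal part of $\Gamma$ is thus that of $-\mathbf T_1\!\cdot\!\mathbf T_4\ln[y_{14}y_{23}/(y_{13}y_{24})]$. In the state $|1\rangle$, the operator $\mathbf T_1\!\cdot\!\mathbf T_4$ has mean zero and mean square $C_F^2/(N^2-1)=C_F/2N$. It follows that

$$
{\rm Var}_{\rho_B}(\Gamma)=|\langle1|\Gamma|8\rangle|^2=\frac{C_F}{2N}\ln^2\frac{y_{14}y_{23}}{y_{13}y_{24}},
\qquad
\delta\big|_{N=3}=-\frac{4\xi}{9\pi^2}\ln^2\frac{y_{14}y_{23}}{y_{13}y_{24}}.
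\tag{3.8}
$$

This discrepancy is the same for every observable in our class, and it is present even though the NLO matrix elements are exact.

## 4 A colour prescription with full-colour accuracy

By Eq. (3.6), it is enough to find patterns that obey conditions (a) and (b), Eq. (3.4) and $S_{\rm ps}=S$. We also want to keep the shower's leading-colour accuracy for other observables, notably non-global ones.

### 4.1 A scale-dependent radiation pattern

Define the colour state conditioned on the absence of large-angle radiation, and its radiation pattern:

$$
\rho(t)=\frac{e^{-t\Gamma/2}\rho_B\,e^{-t\Gamma/2}}{S(t)},
\qquad
W(\hat k,t)={\rm Tr}[\rho(t)\mathbf W(\hat k)].
\tag{4.1}
$$

This pattern is positive, although individual dipole coefficients may be negative. Eq. (2.7) gives

$$
\int\frac{d\Omega}{4\pi}\Big[W(\hat k,t)-\sum_\ell C_\ell u_\ell\Big]={\rm Tr}[\rho(t)\Gamma]=-\frac{d\ln S}{dt}.
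\tag{4.2}
$$

Setting $X_\sigma=W$ for all flows would therefore give $S_{\rm ps}=S$. However, each flow would then radiate with the average pattern of all flows, even at large $N$. That would spoil leading-colour non-global logarithms, so the pattern has to be shared among flows with more care.

### 4.2 Sharing the pattern among colour flows

We first fix the collinear colour factors. For any event, with $e_i=1,-1,0$ for quarks, antiquarks and gluons, define

$$
U=\sum_{\text{dipoles }ij}w_{ij},
\qquad
U_q=-\sum_{i<j}e_ie_jw_{ij},
\qquad
a=\max\Big(\frac12,\;1-\frac{U_q}{N^2U}\Big).
\tag{4.3}
$$

This is a version of the familiar $-1/N^2$ quark antenna [26]. Appendix A shows that $U_q\ge0$, so $\frac12\le a\le1$.

Near a quark, or a narrow cluster with the colour of a quark, both $U$ and $U_q$ tend to $2/\theta^2$. Near a gluon or gluon-like cluster, $U\to4/\theta^2$ and $U_q/U\to0$. Thus $(N/2)aU$ has the correct colour factor, $C_F$ or $C_A$, in each case. For the Born event in flow $\sigma$ we denote these quantities by $U_\sigma$ and $a_\sigma$, and set $W_\sigma=(N/2)a_\sigma U_\sigma$.

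We now take

$$
X_\sigma=r\,W_\sigma,
\qquad
r(\hat k,t)=\frac{W(\hat k,t)}{\sum_\tau p_\tau(t)W_\tau(\hat k)},
\tag{4.4}
$$

where the functions $p_\sigma(t)$ solve

$$
\frac{dp_\sigma}{dt}=-p_\sigma\sum_\tau p_\tau\int\frac{d\Omega}{4\pi}\,r\,(W_\sigma-W_\tau),
\qquad p_\sigma(0)=p_\sigma .
\tag{4.5}
$$

One can read $p_\sigma(t)$ as the probability of flow $\sigma$ given that there has been no large-angle emission. Eq. (4.5) is then the usual filtering equation for a point process [27].

This system has a unique solution for all $t\ge0$. Appendix A shows that, for any probability vector $p$ and any $t$,

$$
0<r_{\min}\le r\le r_{\max}=\frac{8C_T}{Ny_{\min}},
\tag{4.6}
$$

and that the ratios $W_\sigma/W_\tau$ are bounded. The differences $W_\sigma-W_\tau$ are $\mathcal O(1/\theta_\ell)$ and hence integrable. The right-hand side of Eq. (4.5) is therefore analytic and Lipschitz on the simplex of probability vectors. It preserves positivity because it is proportional to $p_\sigma$, and it preserves $\sum_\sigma p_\sigma$ by antisymmetry.

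The numerator and denominator of $r$ have the same $t$-independent collinear singularities. So $r=1+\mathcal O(\theta_\ell)$ and $\partial_tr=\mathcal O(\theta_\ell)$, which establishes condition (a). Eq. (3.4) is the definition of $r$ at $t=0$.

It remains to compute $S_{\rm ps}$. Eq. (4.4) implies $rW_\sigma=W+r\sum_\tau p_\tau(t)(W_\sigma-W_\tau)$. Inserting this into the definition of $\gamma_\sigma$, and using Eqs. (4.2) and (4.5), gives

$$
\gamma_\sigma(t)=-\frac{d\ln S}{dt}-\frac{d\ln p_\sigma(t)}{dt}.
\tag{4.7}
$$

Integrating, we have $p_\sigma(0)\,e^{-\int_0^t\gamma_\sigma}=p_\sigma(t)\,S(t)$. The sum over flows is

$$
S_{\rm ps}(t)=S(t),
\tag{4.8}
$$

exactly in $t$ and $N$.

### 4.3 Practical implementation

The factor $r$ should not alter collinear radiation from a gluon emitted at large angle. We therefore multiply each gluon-emission density by

$$
A=a\,\big[1+\chi\,(r-1)\big],
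\qquad
\chi=\min\Big(1,\frac{U_\sigma}{U}\Big).
\tag{4.9}
$$

Here $a$ and $U$ refer to the current event before the branching, while $U_\sigma$ and $r$ use the original Born directions. The square bracket is a convex combination of $1$ and $r$, so $0<A\le r_{\max}$. The algorithm is as follows.

1. Generate the Born event. Compute $\rho_B$, diagonalise $\Gamma$ and solve Eq. (4.5).
2. Choose a flow with probability $p_\sigma(0)$ and set up its dipoles. This choice is never revised.
3. Generate trial gluon emissions with the leading-colour density enhanced by $r_{\max}$. Accept each with probability $A/r_{\max}$, evaluating $r$ at $t(v)$. Leave $g\to q\bar q$ branchings unchanged.
4. Match the first branching by any method of section 3.2.

Colour matrices are needed only for the Born partons. For $e^+e^-\to4$ jets they have dimension two or three. The bound $r_{\max}$ is crude, and any tighter one may be used.

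To check condition (b), suppose that earlier emissions lie within an angle $\epsilon$ of the Born directions, and consider radiation at $\theta\gg\epsilon$. Dipoles inside a jet then decouple, those between jets reduce to the Born dipoles, and the charges $e_i$ add up to the Born charges. Thus $U/U_\sigma$, $a/a_\sigma$ and $\chi$ are all $1+\mathcal O(\epsilon/\theta)$, and the pattern is $rW_\sigma$.

Conversely, consider radiation at an angle from a leg much smaller than that of earlier emissions. There $r\to1$, and $a$ supplies the Casimir of the leg. Recoil displaces the jets from the original Born directions only by a power of $e^L$ in events with $V<e^L$, so it has a power-suppressed effect on $r$. Finally, near any parton away from the Born directions, $\chi\to0$ and the collinear colour factor is again correct.

### 4.4 Resulting accuracy

All the conditions of section 3 are now met. Eqs. (3.6) and (4.8) give our main result:

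$$
\boxed{\;f_{\rm ps}=\Big[1+\frac{\alpha_s}{2\pi}C_1(\Phi_B)+\dots\Big]\,\mathcal F\,e^{-\sum_\ell\mathcal R_\ell}\;{\rm Tr}\big[e^{-t_L\Gamma/2}\rho_B\,e^{-t_L\Gamma/2}\big]\;}
\tag{4.10}
$$

**For any $n$, any shower satisfying section 2.3 and any of the three matching methods, the matched shower is NLO accurate. It is also NLL and NNDL accurate at full colour for every continuously global, rIRC-safe event shape.** The algorithm makes no reference to the observable.

The shower introduces no weights. With multiplicative or POWHEG matching, events can be unweighted wherever $\bar B>0$. For smooth generation cuts this holds at sufficiently small $\alpha_s$.

Two limits are worth noting. For $n\le3$, $W_\sigma$ is already the exact pattern and $r\equiv1$. For example, $qg\bar q$ has $W=(N/2)(w_{qg}+w_{g\bar q})-w_{q\bar q}/2N$. This equals $W_\sigma$, because $w_{q\bar q}\le2U_\sigma$ keeps the floor in Eq. (4.3) inactive for $N\ge3$.

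For $N\to\infty$ at fixed $Nt$, the flows become orthonormal. Both $\mathbf W$ and $\Gamma$ become diagonal, with entries $(N/2)U_\sigma$ and $\Gamma_\sigma$, and $a\to1$. Eq. (4.5) is then solved by $p_\sigma(t)\propto p_\sigma e^{-t\Gamma_\sigma}$ with $r=1$. By uniqueness and continuous dependence on $1/N$, we have $A\to1$. The original shower is recovered at leading colour, for all observables.

## 5 Additional subtleties for hardest-emission generators

Ref. [8] evaluated the effect of a hard-collinear mismatch between HEG and shower for one class of observables. It anticipated a similar effect at large angles for $n\ge3$. Both can be evaluated together.

Suppose that the HEG has the shower's infrared densities, but that the two ordering variables agree only in the soft-collinear region. Let the shower start from the HEG's scale without a veto. A region at each end of the handover contour is then counted twice or omitted.

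Call the $\mathcal O(\alpha_s)$ emission probabilities of these regions $D_{\rm soft}$ and $D_{\rm coll}$, taken negative for omitted regions. At fixed direction, the doubly counted range in $\ln E$ is the difference between the two values of $\ln(v/E)$. Therefore

$$
D_{\rm soft}=\frac{2\alpha_s}{\pi}\int\frac{d\Omega}{4\pi}\,W(\hat k,0)
\Big[\big\langle\ln\tfrac vE\big\rangle_{\rm heg}-\big\langle\ln\tfrac vE\big\rangle_{\rm ps}\Big],
\tag{5.1}
$$

where each average is over histories, weighted by their share of the density at $\hat k$.

Take all $\beta_\ell$ equal to $\beta_{\rm obs}$, and let the hardest emission be at $x=\ln(v/Q)$. The soft region violates $V<e^L$ if $x>x_{\rm soft}=L$. The collinear region does so if $x>x_{\rm coll}=L(1+\beta_{\rm ps})/(1+\beta_{\rm obs})$. Since each $D$ is already $\mathcal O(\alpha_s)$, we need the probabilities of these conditions only to double-logarithmic accuracy.

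Given $V<e^L$, emissions form a Poisson process in the allowed region. The hardest lies above $x$ with probability $1-e^{-\mathcal N}$, where $\mathcal N$ is the allowed weight above that contour. The total weight above a contour with slope $\beta$ and intercept $x$ is $\bar\alpha x^2/(1+\beta)$, with $\bar\alpha=C_T\alpha_s/\pi$. Subtracting the forbidden weight $\bar\alpha L^2/(1+\beta_{\rm obs})$ gives

$$
\mathcal N_{\rm soft}=\bar\alpha L^2\,\frac{\max(\beta_{\rm obs}-\beta_{\rm ps},0)}{(1+\beta_{\rm ps})(1+\beta_{\rm obs})},
\qquad
\mathcal N_{\rm coll}=\bar\alpha L^2\,\frac{\max(\beta_{\rm ps}-\beta_{\rm obs},0)}{(1+\beta_{\rm obs})^2}.
\tag{5.2}
$$

The NNDL discrepancy is then

$$
\alpha_s\,\delta=-D_{\rm soft}\big(1-e^{-\mathcal N_{\rm soft}}\big)-D_{\rm coll}\big(1-e^{-\mathcal N_{\rm coll}}\big).
\tag{5.3}
$$

For two legs and $\beta_{\rm obs}=0$ this reproduces the result in section 3.1.2 of Ref. [8], where $D_{\rm coll}=2\bar\alpha\Delta$. In general, observables with $\beta_{\rm obs}>\beta_{\rm ps}$ require $D_{\rm soft}=0$, and those with $\beta_{\rm obs}<\beta_{\rm ps}$ require $D_{\rm coll}=0$. An aligned HEG satisfies both conditions.

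## 6 Conclusions

With four or more Born legs, NLO matching fixes the mean of the soft anomalous dimension, whereas NNDL accuracy also requires its variance. Evolving the Born colour state supplies the variance and all higher cumulants. Eqs. (4.4), (4.5) and (4.9) impose this evolution on a dipole shower without event weights and without changing its leading-colour limit. After matching, one obtains NLO, NLL and NNDL accuracy at full colour for global event shapes with any number of jets.

Several things remain open. The algorithm has not been implemented, and Eqs. (3.8) and (5.3) would be useful targets for numerical tests. We do not obtain NNLL accuracy, which so far is available only for two legs. Non-global logarithms retain the accuracy of the original shower at leading colour, and treating them at full colour requires the colour state to be updated after emissions [20]. Eqs. (4.2) and (4.8) survive the addition of an anti-Hermitian Coulomb term to $\Gamma$, but an application to hadron collisions must also address coherence violation [28].

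## Appendix A: Properties of the radiation patterns

Let $\vec\jmath_i$ be the component of parton $i$'s unit direction transverse to $\hat k$, divided by $1-\cos\theta_i$. Then $|\vec\jmath_i|^2=(1-y_i)/y_i$ and $|\vec\jmath_i-\vec\jmath_j|^2=2w_{ij}$. On colour singlets, and using $\sum_ie_i=0$,

$$
\mathbf W=\frac12\sum_{c}\sum_{\lambda=1,2}\Big(\sum_ij_i^\lambda\,T_i^c\Big)^2,
\qquad
U_q=\frac12\Big|\sum_ie_i\vec\jmath_i\Big|^2.
\tag{A.1}
$$

Both are non-negative. The collinear limit of $\mathbf W$ follows from $|\vec\jmath_\ell|\simeq2/\theta_\ell$.

**Strict positivity.** Suppose that $\mathbf W\psi=0$ for a singlet $\psi$. The vectors $\vec\jmath_i$ are distinct, so there is a transverse axis along which their components $z_i$ are all different. Eq. (A.1) gives $\sum_iz_iT_i^c\psi=0$ for every $c$. Repeated commutators give $\sum_iz_i^mT_i^c\psi=0$ for all $m\ge1$, and colour conservation gives the case $m=0$. The Vandermonde matrix of the $z_i$ is invertible, so $T_i^c\psi=0$ for every $i$ and $c$. Since $C_i>0$, this forces $\psi=0$.

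**Angular integral.** The dipole rapidity $\bar\eta=\frac12\ln(y_j/y_i)$ satisfies $w_{ij}\,d\Omega/4\pi=d\bar\eta\,d\phi/2\pi$. Removing cones of small opening $\epsilon$ around the legs leaves a rapidity range $2\ln(2/\epsilon)+\ln y_{ij}$. Each $u_\ell$ integrates to $\ln(2/\epsilon)$. Since $-\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j=C_T/2$, the $\epsilon$ dependence cancels and Eq. (2.7) follows.

**Bounds.** Let $Y=\sum_\ell1/y_\ell$. The triangle and Cauchy–Schwarz inequalities applied to Eq. (A.1) give

$$
\mathbf W\le\frac12\Big(\sum_i\sqrt{C_i}\,|\vec\jmath_i|\Big)^2\le\frac12C_TY.
\tag{A.2}
$$

Because $y_i\le1$ and $2w_{ij}=|\vec\jmath_i-\vec\jmath_j|^2$, we also have

$$
\frac{y_{\min}}4\Big(\frac1{y_i}+\frac1{y_j}\Big)\le w_{ij}\le\frac1{y_i}+\frac1{y_j}.
\tag{A.3}
$$

Each leg belongs to one or two dipoles, and $\frac12\le a_\sigma\le1$. Hence $Ny_{\min}Y/16\le W_\sigma\le NY$. This bounds $W_\sigma/W_\tau$ and gives $r_{\max}$.

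The lowest eigenvalue of $\mathbf W/Y$ is continuous and positive on the sphere, with limit $C_\ell/2$ at leg $\ell$. It therefore has a positive minimum, which gives $r_{\min}>0$.

## Appendix B: The PanGlobal map for a generic dipole

PanGlobal [4, 7] first constructs $k=a_k\tilde p_i+b_k\tilde p_j+k_\perp$ and scales the dipole ends by $1-a_k$ and $1-b_k$. In terms of the pre-branching directions, its definitions give

$$
a_k=\frac{E\,y_j}{E_i\,y_{ij}},\qquad
b_k=\frac{E\,y_i}{E_j\,y_{ij}},\qquad
k_t^2=\frac{2E^2}{w_{ij}},\qquad
v=k_t\,y_{ij}^{\beta_{\rm ps}/2}e^{-\beta_{\rm ps}|\bar\eta|}.
\tag{B.1}
$$

The soft measure $d\ln v\,d\bar\eta\,d\phi/2\pi$ equals $w_{ij}\,d\ln v\,d\Omega/4\pi$. For $\theta_i\to0$ one finds $a_k\to E/E_i$, $k_t\to E\theta_i$ and $v\to k_t(\theta_i/2)^{\beta_{\rm ps}}$. None of these limits depends on the other end of the dipole. The soft and collinear requirements of section 2.3 therefore hold for any Born geometry.

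Momentum conservation is restored by rescaling the dipole momenta and boosting the event. For a dipole joining two different jets, the rescaling differs from unity by $\mathcal O(k_t/Q)$ if it involves a hard parton, and otherwise by at most the order of the ratio of $k_t$ to the dipole energy. For a dipole inside a jet, it is the same local operation as in a two-jet event.

All other partons, however many, undergo one common boost with velocity $\mathcal O(k_t/Q)$. This changes their energies and relative angles by relative amounts $\mathcal O(k_t/Q)$. Additional Born legs thus introduce no recoil effect beyond those treated in Refs. [4, 7].
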